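\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{The filtering equations for arbitrary\\ real analytic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the filtering equations for an arbitrary real analytic diffusion observed through an arbitrary real analytic function. The observation noise may depend on the signal, degenerate, change rank or be absent. Outside a closed Lebesgue null set of times, the filter is the unique solution of an explicit equation with a finite dimensional driving process. Under a condition on the drift, which all reversible diffusions satisfy, the equation holds and is uniquely solvable at all times once the state has a density. A bilinear example shows that in general the filter jumps on the exceptional set. For coefficients which are only smooth, the observation filtration can contain any prescribed filtration.
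\end{abstract}

\section{Introduction}

In stochastic filtering one observes a process $Y$ and seeks the conditional law of a hidden process $X$ given the past of $Y$. The theory rests on two evolution equations for this law, the nonlinear equation of Kushner and Stratonovich and the linear equation of Zakai, see \cite{bc}. Their derivation requires $X$ to act on $Y$ only through a drift which a change of measure can remove.

Crisan and Pardoux \cite{cp} obtain both equations, and prove uniqueness, for observations of the form
\begin{equation}\label{cp}
dY_t=\big[h_1(t,Y_t)+k(t,Y_t)h_2(t,X_t,Y_t)\big]dt+k(t,Y_t)\,dW_t .
\end{equation}
They offer this as the closest approach to the symmetric problem, in which one only assumes that
\begin{equation}\label{sym}
d(X_t,Y_t)=b(t,X_t,Y_t)\,dt+\sigma(t,X_t,Y_t)\,dW_t .
\end{equation}
They set \eqref{sym} aside because its filter degenerates. Indeed, the quadratic variation of $Y$ reveals a function of the signal, and so does the derivative of a noiseless component of $Y$. These functions have their own quadratic variations and derivatives, and so on. All the matrices involved may change rank along the path.

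For linear systems this cascade was resolved by Bryson and Johansen \cite{bj}. Nonlinear cases were treated, under additional structural or non-degeneracy assumptions, by Korezlioglu and Runggaldier \cite{kr}, Joannides and LeGland \cite{jl}, and Crisan, Kouritzin and Xiong \cite{ckx}. The last paper, in which the filter lives on a level set of the observed diffusion matrix, is the closest to ours. Elworthy, Le Jan and Li \cite{ell} give a geometric theory for observations with a diffusion matrix of constant rank which does not depend on the signal. The recent uniqueness results \cite{bflz,xxy} also keep the signal out of the observation diffusion coefficient, while \cite{bdj,zbc} treat degenerate observations in discrete time.

We study \eqref{sym} for real analytic coefficients, with no assumption on ranks. The contributions are the following.

\begin{itemize}
\item We show that finitely many steps of the cascade produce an observed process $F=f(Z)$, where $Z$ is the full state, which carries all the observable noise (Theorem \ref{th:frame}). Let $\D$ be the closed null set of times at which the diffusion matrix of $F$ is singular.

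\item We prove that the filter satisfies an explicit Kushner--Stratonovich equation driven by $F$, up to a martingale carried by $\D$. Off $\D$ it satisfies a Zakai equation. This holds for every analytic system and every initial law (Theorem \ref{th:eq}).

\item We prove that the extra martingale vanishes, and that the Zakai equation holds through $\D$, under a structural condition on the drift when the state has a density (Theorem \ref{th:global}). This covers every analytic function of every reversible analytic diffusion, however degenerate.

\item Under linear growth, we prove uniqueness of measure valued solutions in both situations (Theorem \ref{th:unique}).

\item We show that neither the exceptional set nor analyticity can be dispensed with. There is a bilinear hypoelliptic system whose filter jumps (Theorem \ref{th:jump}). There is also a single smooth model which, as the initial law varies, produces any filtration enlarged by an independent Brownian motion (Theorem \ref{th:universal}).
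\end{itemize}

When the structural condition fails, we locate the extra martingale but do not compute it.

Let us describe the method. Extracting observed functions is in the spirit of \cite{bj,jl,ckx}. The difficulty is to prove that nothing else is revealed, without any control on the level sets. We drive two copies of the state by the same observed noise, and use a Noetherian argument to show that their observations agree. This is a stochastic counterpart of analytic observability theory \cite{hk}. To cross $\D$, we continue this coupling analytically through the hypersurface on which the rank drops. This bounds the Hellinger distance between the observation laws started from indistinguishable points, and the bound excludes martingales carried by null sets of times. The splitting of the noise is that of \cite{ell,cp}, the gain is computed as in \cite{fkk}, and the uniqueness argument adapts that of Kurtz and Ocone \cite{ko}.

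Section 2 sets up the framework and constructs $F$. Section 3 derives the filtering equations and Section 4 extends them through $\D$. Section 5 proves uniqueness, and Section 6 gives the two counterexamples. The Appendix contains three lemmas on diffusions and analytic sets.

\section{Framework}

Let $W$ be an $\ell$-dimensional Brownian motion and $Z_0$ an independent $\R^d$-valued random variable with arbitrary law. We consider
\begin{equation}\label{Z}
Z_t=Z_0+\int_0^tb(Z_u)\,du+\int_0^t\sigma(Z_u)\,dW_u,\qquad Y_t=\Phi(Z_t),
\end{equation}
with $\Phi:\R^d\to\R^{d'}$. The system \eqref{sym} is the case $Z_t=(t,X_t,Y_t)$.

\medskip
\textbf{Assumption A.} The functions $b,\sigma,\Phi$ are real analytic, and the solution of \eqref{Z} does not explode from any starting point.

\medskip
\textbf{Assumption U.} The functions $b$ and $\sigma$ have at most linear growth.

\medskip
Assumption \textbf{A} is in force in Sections 2--5. Assumption \textbf{U} is used only for uniqueness.

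Let $(\F_t)$ and $(\Y_t)$ be the usual augmentations of the filtrations of $(Z_0,W)$ and of $Y$. The \emph{filter} $\pi$ is the c\`adl\`ag probability measure valued process such that $\pi_t(\varphi)$ is the $(\Y_t)$-optional projection of $\varphi(Z_t)$, see \cite[Chapter 2]{bc}. By separability of $L^2(\Y_\infty)$, there is a countable set $\mathcal E$ such that $\Y_t$ is the completion of $\sigma(Y_u,u\le t)$ for $t\notin\mathcal E$.

Let $V_1,\dots,V_\ell$ be the columns of $\sigma$, viewed as vector fields, and write the generator as $A=V_0+\frac12\sum_kV_k^2$. Put
\[
Vg=(V_1g,\dots,V_\ell g)^\top,\qquad \Gamma(g,g')=Vg\cdot Vg' .
\]
For a tuple $f=(f_1,\dots,f_r)$ of analytic functions and a further function $g$, define
\begin{gather*}
J_f=(V_kf_i)_{i\le r,\,k\le\ell},\qquad a_f=J_fJ_f^\top,\qquad \Delta_f=\det a_f,\qquad \Gamma(f,g)=J_fVg,\\
\Lambda_fg=\Delta_f\,Ag-\Gamma(f,g)^\top\mathrm{adj}(a_f)\,Af .
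\end{gather*}
For $r=0$ we set $\Delta_f=1$ and $\Lambda_f=A$. Let $\A_f$ be the smallest ring which contains $1$ and the components of $\Phi$ and $f$, and is stable under $\Gamma$ and $\Lambda_f$. It is countable. We call $g$ \emph{observed} if $g(Z)$ is $(\Y_t)$-adapted.

\begin{definition}\label{def:frame}
The tuple $f$ is an \emph{observation frame} if
\begin{enumerate}
\item[(i)] every $g\in\A_f$ is observed;
\item[(ii)] almost surely, $\Delta_f(Z_t)>0$ for almost every $t$;
\item[(iii)] almost surely, $\Delta_{(f,g)}(Z_t)=0$ for all $t\ge0$ and $g\in\A_f$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:frame}
There is a countable partition of $\Omega$ into events of $\Y_0$, conditionally on each of which an observation frame exists. It has length $r\le\ell$ and is obtained from $\Phi$ by finitely many ring operations and operations $\Gamma$, $\Lambda$. The partition is trivial if $Z_0$ is deterministic, or if $Z_s$ has a density for some $s$.
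\end{theorem}

\begin{proof}
All functions below belong to the countable algebra generated over $\mathbb Q$ by the components of $b,\sigma,\Phi$ and their derivatives. Let $E_f$ be the event that $\Delta_f(Z)$ vanishes identically. Put $\mathcal B_0=\{1,\Phi_1,\dots,\Phi_{d'}\}$. Obtain $\mathcal B_{m+1}(\omega)$ by adding to $\mathcal B_m(\omega)$ the sums, differences, products and $\Gamma$-brackets of two of its elements, and also $\Lambda_fg$ whenever $f_1,\dots,f_r,g\in\mathcal B_m(\omega)$ and $\omega\in E_{(f,g)}$.

We claim that $\{g\in\mathcal B_m\}\in\Y_0$ and that $\1_{\{g\in\mathcal B_m\}}g(Z)$ is adapted. We argue by induction on $m$. Ring operations preserve the claim. So does $\Gamma$, because $\Gamma(g,g')(Z)$ is the right derivative of the covariation of $g(Z)$ and $g'(Z)$, and $(\Y_t)$ is right continuous. Now let $G=\{f_1,\dots,f_r,g\in\mathcal B_m\}\in\Y_0$. Then $\1_G\Delta_{(f,g)}(Z)$ is adapted. By Lemma \ref{le:dichotomy}, $E_{(f,g)}$ is a.s.\ the event that $\Delta_{(f,g)}(Z)$ vanishes near time $0$. Hence $G\cap E_{(f,g)}\in\Y_0$. The process
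\[
\int_0^t\Delta_f(Z)\,dg(Z)-\int_0^t\big[\Gamma(f,g)^\top\mathrm{adj}(a_f)\big](Z)\,df(Z)
\]
is adapted on $G$. Its drift is $\Lambda_fg(Z)$. By the Schur complement formula, its quadratic variation has density $(\Delta_f\Delta_{(f,g)})(Z)$. On $G\cap E_{(f,g)}$ it therefore has derivative $\Lambda_fg(Z)$, and the claim follows.

Let $\mathcal B=\bigcup_m\mathcal B_m$. A tuple $f$ with $\omega\notin E_f$ has length at most $\ell$. Among the longest such tuples in $\mathcal B(\omega)$, choose the first in a fixed enumeration. This choice is $\Y_0$-measurable and defines the partition. By maximality, $\omega\in E_{(f,g)}$ for all $g\in\mathcal B(\omega)$, so $\A_f\subset\mathcal B(\omega)$. This gives (i) and (iii), and (ii) is Lemma \ref{le:dichotomy}. In the last two cases of the statement, each $E_f$ has probability $0$ or $1$.
\end{proof}

Conditioning on an event of $\Y_0\subset\F_0$ only changes the law of $Z_0$, and leaves the filter unchanged on that event. So from now on we fix a frame $f$, and drop the index $f$ from $J,a,\Delta,\Lambda,\A$. We write $z\sim z'$ if $g(z)=g(z')$ for all $g\in\A$. By (i), $\pi_t$ is carried by the equivalence class of $Z_t$.

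\section{The Filtering Equations}

Put
\[
F=f(Z),\quad U=\{\Delta>0\},\quad \D=\{t\ge0:\Delta(Z_t)=0\},\quad \tau_s=\inf\big(\D\cap[s,\infty)\big).
\]
The set $\D$ of \emph{singular times} is closed, $(\Y_t)$-predictable and Lebesgue null. On $U$ let $a=cc^\top$ be the Cholesky factorization. Fix $h_1\in\A^r$; until Section 4 one may take $h_1=0$. Define on $U$
\begin{equation}\label{Oh}
O=c^{-1}J,\qquad h=c^{-1}(V_0f-h_1)+\frac12\sum_{k=1}^\ell V_kO_{\cdot k},\qquad B\varphi=OV\varphi+h\varphi .
\end{equation}
Off $U$ we set $c^{-1}$, $O$ and $h$ equal to zero. Since $OO^\top=\Id$ on $U$, the process $\int O(Z)dW$ is an $r$-dimensional Brownian motion. For $s\le t<\tau_s$, the Stratonovich integral
\begin{equation}\label{Wt}
\tilde W_t:=\int_s^tc^{-1}(Z_u)\circ\big(dF_u-h_1(Z_u)du\big)=\int_s^th(Z_u)\,du+\int_s^tO(Z_u)\,dW_u
\end{equation}
is $(\Y_t)$-adapted. Its increments do not depend on $s$. By Stricker's theorem $F$ is a continuous $(\Y_t)$-semimartingale. Let $F^c$ be its local martingale part in that filtration. By L\'evy's theorem, the \emph{innovation}
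\[
I_t=\int_0^tc^{-1}(Z_u)\,dF^c_u,\qquad t\ge0,
\]
is an $r$-dimensional $(\Y_t)$-Brownian motion.

Let $w$ and $\beta$ be independent Brownian motions of dimensions $r$ and $\ell$, started at time $s$. The \emph{reference equation} is
\begin{equation}\label{ref}
d\bar Z=(b-\sigma O^\top h)(\bar Z)\,dt+\sigma O^\top(\bar Z)\,dw+\sigma(\Id-O^\top O)(\bar Z)\,d\beta .
\end{equation}
It has a unique solution up to the time $\zeta$ at which it leaves every compact subset of $U$, with $\zeta=s$ if $\bar Z_s\notin U$. Set $L_0=A-h^\top OV$ and $L_j=(OV)_j$ for $1\le j\le r$. It\^o's formula reads
\begin{equation}\label{itoref}
dg(\bar Z)=L_0g(\bar Z)\,dt+\sum_{j=1}^rL_jg(\bar Z)\,dw^j+\big[(\Id-O^\top O)Vg\big](\bar Z)\cdot d\beta .
\end{equation}
For a word $\alpha$ in the letters $0,\dots,r$, let $L_\alpha$ be the corresponding product of operators. Let $\mathcal N$ be the common zero set of the functions $\Delta_{(f,g)}$, $g\in\A$.

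\begin{lemma}\label{le:closed}
Let $g\in\A$ and let $\alpha$ be a word. Then $L_\alpha g(z)=L_\alpha g(z')$ whenever $z\sim z'$ in $U$, and $(\Id-O^\top O)VL_\alpha g=0$ on $U\cap\mathcal N$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the ring of functions on $U$ generated by $\A$ and the functions $\psi(a)$, with $\psi$ analytic on the positive definite matrices. Its elements are constant on equivalence classes. On $U\cap\mathcal N$, the vector $Vg$ lies in the row space of $J$ for $g\in\A$, and hence for $g\in\mathcal S$ by the chain rule. Since $O^\top O$ is the projection onto that space, it suffices to show that each $L_j$ preserves $\mathcal S$.

By the chain rule, $\mathcal S$ is stable under $\Gamma$. As $OVg=c^{-1}\Gamma(f,g)$, it is stable under $L_1,\dots,L_r$. Moreover
\begin{equation}\label{eta}
h=c^{-1}Af+\eta,\qquad \eta=-c^{-1}h_1+\frac12\sum_j\Gamma\big((c^{-1})_{\cdot j},f_j\big)\in\mathcal S^r .
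\end{equation}
Thus $L_0g=\Lambda g/\Delta-\eta^\top OVg\in\mathcal S$ for $g\in\A$. The second order chain rule for $L_0$ involves only $L_0$ and $\Gamma$, so this extends to $g\in\mathcal S$.
\end{proof}

Fix $s\ge0$. Under a new probability $Q$, draw $\omega$ from $(\Omega,\Y_s,\P)$, then $\bar Z_s$ from $\pi_s(\omega)$, take $w,\beta$ independent of both, and solve \eqref{ref}. Put
\begin{gather*}
\Xi_t=\exp\Big(\int_s^th(\bar Z)\cdot dw-\frac12\int_s^t|h(\bar Z)|^2du\Big),\\
\bar\rho_t(\varphi)=\E_Q\big[\Xi_t\,\varphi(\bar Z_t)\1_{\{t<\zeta\}}\mid\omega,w_{[s,t]}\big].
\end{gather*}

\begin{proposition}[\textbf{Kallianpur--Striebel formula}]\label{pr:KS}
For $g\in\A$ and $t>s$ there is a measurable functional $\gamma^g_t$, depending on $\omega$ through $\Y_s$ only, such that
\begin{equation}\label{gamma}
g(Z_t)=\gamma^g_t(\omega,\tilde W_{[s,t]})\quad\text{a.s.\ on }\{t<\tau_s\}.
\end{equation}
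If $t\notin\mathcal E$, then on the same event $\pi_t=\bar\rho_t/\bar\rho_t(1)$, evaluated at $w=\tilde W$.
\end{proposition}

\begin{proof}
Stop $\bar Z$ at its exit from a compact subset of $U$, and weight $Q$ by the stopped process $\Xi$. Up to that time, $dW'=O^\top(dw-h\,dt)+(\Id-O^\top O)d\beta$ defines a Brownian motion, and $d\bar Z=b\,dt+\sigma dW'$, $dw=h\,dt+O\,dW'$. By local uniqueness for \eqref{Z}, and letting the compact set increase to $U$, we get
\begin{equation}\label{girs}
\E\big[\Psi(\omega,Z_{[s,t]},\tilde W_{[s,t]});\,t<\tau_s\big]=\E_Q\big[\Xi_t\Psi(\omega,\bar Z_{[s,t]},w_{[s,t]});\,t<\zeta\big]
\end{equation}
for measurable $\Psi\ge0$. In particular, by Definition \ref{def:frame}(iii), $\bar Z$ stays in $\mathcal N$.

Let $\bar Z'$ be a second copy, independent of $\bar Z$ given $(\omega,w)$, with lifetime $\zeta'$. Then $\bar Z_s\sim\bar Z'_s$. By \eqref{itoref} and Lemma \ref{le:closed}, we may apply Lemma \ref{le:noether} to the pair $(\bar Z,\bar Z')$ and the functions $L_\alpha g(z)-L_\alpha g(z')$ on $U\times U$. These functions vanish at time $s$. Hence $g(\bar Z_t)=g(\bar Z'_t)$ for $t<\zeta\wedge\zeta'$.

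Up to time $t$, the two copies are independent and identically distributed given $(\omega,w_{[s,t]})$. So the conditional law of $g(\bar Z_t)$, restricted to $\{t<\zeta\}$, is a multiple of a Dirac mass. Call its location $\gamma^g_t$. Then \eqref{girs} gives \eqref{gamma}. Consequently, for $t\notin\mathcal E$, the $\sigma$-fields $\Y_t$ and $\Y_s\vee\sigma(\tilde W_{[s,t]})$ have the same trace on $\{t<\tau_s\}$. The last assertion is then Bayes' rule applied to \eqref{girs}.
\end{proof}

\begin{theorem}\label{th:eq}
Under Assumption \textbf{A}, the following hold.
\begin{enumerate}
\item[(a)] There is a $(\Y_t)$-predictable process $\hat h$ which, on every interval $[s,\tau_s)$, is locally square integrable and satisfies $d\tilde W=\hat h\,dt+dI$.
\item[(b)] Every square integrable $(\Y_t)$-martingale has the form
\[
m_t=m_0+\int_0^t\kappa_u\cdot dI_u+\int_0^t\1_{\D}(u)\,dm_u .
\]
\item[(c)] For $\varphi\in C_c^\infty(\R^d)$ and all $t\ge0$,
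\begin{equation}\label{KS}
\pi_t(\varphi)=\pi_0(\varphi)+\int_0^t\pi_u(A\varphi)\,du+\int_0^t\big[\pi_u(B\varphi)-\pi_u(\varphi)\hat h_u\big]\cdot dI_u+N^\varphi_t,
\end{equation}
where $N^\varphi$ is a martingale such that $N^\varphi=\int\1_\D\,dN^\varphi$.
\item[(d)] Let $j_t=\exp\big(\int_s^t\hat h\cdot d\tilde W-\frac12\int_s^t|\hat h|^2du\big)$. On $[s,\tau_s)$, the process $\rho=j\pi$ solves the Zakai equation
\begin{equation}\label{zakai}
\rho_t(\varphi)=\pi_s(\varphi)+\int_s^t\rho_u(A\varphi)\,du+\int_s^t\rho_u(B\varphi)\cdot d\tilde W_u,\quad\varphi\in C_c^\infty(\R^d).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s\ge0$ and $\varepsilon>0$, and condition on the event $\{\Delta(Z_s)>\varepsilon\}\in\Y_s$. Let $\theta_i=\inf\{t\ge s:\Delta(Z_t)<\varepsilon/i\}$ for $i=1,2,3$, and
\[
\hat W_t=\int_s^{t\wedge\theta_3}h(Z_u)\,du+\int_s^tO(Z_u)\,dW_u .
\]
Let $(\mathcal G_t)$ be the usual augmentation of $\Y_s\vee\sigma(\hat W_{[s,t]})$. The variable $\gamma_t^g(\omega,\hat W_{[s,t]})$ is $\mathcal G_t$-measurable, and equals $g(Z_t)$ on $\{t<\theta_3\}$. Taking $g=\Delta$ and $t$ rational, we see that $\theta_1$ and $\theta_2$ are $(\mathcal G_t)$-stopping times. Taking $g=\Phi_i$, we see that $\Y_t$ and $\mathcal G_t$ have the same trace on $\{t<\theta_2\}$. If $S=t\wedge\theta_1$, then $\{S<u\}$ is the union of the events $\{S<q<\theta_2\}$ over rational $q<u$. Hence $\Y_S=\mathcal G_S$. The two filtrations therefore have the same martingales stopped at $\theta_1$.

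We now use two classical facts. A Brownian motion with an adapted, a.s.\ locally square integrable drift has a law which is locally absolutely continuous with respect to Wiener measure \cite[Theorem 7.4]{ls}. We apply this to $\hat W$, given $\Y_s$. Secondly, the predictable representation property is preserved by a locally absolutely continuous change of measure \cite[Theorem III.5.24]{js}. With Girsanov's theorem we obtain $\hat W=\int\hat h\,du+\hat I$, where $\hat h$ is locally square integrable and $\hat I$ is a Brownian motion which represents all $(\mathcal G_t)$-martingales. Up to $\theta_1$ we have $d\hat I=dI$, by uniqueness of the semimartingale decomposition. For the same reason the processes $\hat h$ are consistent as $s$ and $\varepsilon$ vary. This proves (a).

It also follows that a martingale orthogonal to $I$ is constant on $[s,\theta_1]$. The intervals $(s,\theta_1]$ with $s,\varepsilon$ rational cover $(0,\infty)\setminus\D$. So (b) follows from the Kunita--Watanabe decomposition.

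For (c), apply (b) to the martingale $\pi_t(\varphi)-\int_0^t\pi_u(A\varphi)du$, which is bounded on bounded intervals. To find $\kappa$, stop at $\theta_1$ and at the time when $|\tilde W|+\int_s^\cdot|\hat h|^2du$ reaches a given level. The function $B\varphi$ is bounded on $\{\Delta\ge\varepsilon\}$. By \eqref{Wt}, the process $\varphi(Z)\tilde W$ has $(\F_t)$-drift $\tilde WA\varphi(Z)+B\varphi(Z)$. By projection, $\pi(\varphi)\tilde W$ has $(\Y_t)$-drift $\tilde W\pi(A\varphi)+\pi(B\varphi)$. By the product rule, this drift is also $\tilde W\pi(A\varphi)+\pi(\varphi)\hat h+\kappa$. This proves (c). Finally $N^\varphi$ is constant on $[s,\tau_s)$, and (d) follows from the product rule.
\end{proof}

\begin{remark}\rm
If $\pi_t(|h|)$ is locally integrable on $[s,\tau_s)$, then projecting \eqref{Wt} gives $\hat h=\pi(h)$. By \eqref{eta}, on that interval \eqref{KS} becomes
\begin{align*}
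d\pi_t(\varphi)={}&\pi_t(A\varphi)\,dt\\
&+\big[\pi_t\big(\Gamma(f,\varphi)+\varphi Af\big)-\pi_t(\varphi)\pi_t(Af)\big]^\top a(Z_t)^{-1}\big(dF_t-\pi_t(Af)\,dt\big).
\end{align*}
\end{remark}

\begin{remark}\rm
On $\{Z_0\in U\}$, the initial value $\pi_0$ is the law of $Z_0$ given $\mathcal H=\sigma(g(Z_0),g\in\A)$. Indeed, for $s=0$ the proof of \eqref{gamma} is valid with $\mathcal H$ and this conditional law in place of $\Y_0$ and $\pi_0$. Absolute continuity of the law of $\hat W$ and Blumenthal's zero--one law then show that $\Y_0$ and $\mathcal H$ agree on that event, up to null sets.
\end{remark}

\section{Crossing the singular times}

The set $\D$ can be uncountable in very simple models, for instance when $Y$ is the square of a Brownian motion. The next assumption allows us to cross it. It has the form of the drift condition in \eqref{cp}, but $J$ may depend on the signal.

\medskip
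\textbf{Assumption S.} We have $V_0f=h_1+Jh_2$ for some $h_1\in\A^r$ and some locally bounded $h_2:\R^d\to\R^\ell$.

\medskip
We use this $h_1$ in \eqref{Oh}. If $V_0=\sigma h_2$ with $h_2$ locally bounded, then \textbf{S} holds for every $\Phi$, with $h_1=0$. This is so whenever $A$ is symmetric with respect to a smooth positive density $p$, since then $V_0=\frac12\sum_kp^{-1}\mathrm{div}(pV_k)V_k$.

\begin{theorem}\label{th:global}
Assume \textbf{A} and \textbf{S}, and let $s\ge0$ be such that $Z_s$ has a density. Then, on $[s,\infty)$:
\begin{enumerate}
\item[(a)] every square integrable $(\Y_t)$-martingale is its value at time $s$ plus a stochastic integral with respect to $I$; in particular $N^\varphi$ is constant and the filter is continuous;
\item[(b)] the right hand side of \eqref{Wt} defines a $(\Y_t)$-adapted process $\tilde W$, the process $\hat h$ is locally square integrable, and $\rho=j\pi$ solves \eqref{zakai} for all $t\ge s$.
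\end{enumerate}
\end{theorem}

Under the parabolic H\"ormander condition the theorem applies to every $s>0$. Then $N^\varphi=0$, whatever the initial law.

We assume the hypotheses of the theorem for the rest of this section. The functions $\Delta_{(f,g)}$, $g\in\A$, vanish on a set of positive Lebesgue measure, so $\mathcal N=\R^d$.

A \emph{chart} consists of a connected open set $G$, a non-empty open set $G^+\subset G\cap U$, and analytic functions $\bar O,\bar h$ on $G$ which agree with $O,h$ on $G^+$. By analytic continuation, $\bar O\bar O^\top=\Id$ on $G$.

\begin{lemma}\label{le:charts}
There is an open set $\mathcal T$ such that a.s.\ $Z_t\in\mathcal T$ for all $t\ge s$, and each point of $\mathcal T$ has a neighbourhood $G$ with one or two charts whose sets $G^+$ cover $G\cap U$.
\end{lemma}

\begin{proof}
Let $\Delta_1,\dots,\Delta_r$ be the leading principal minors of $a$, with $\Delta_0=1$. Their product $g$ is not identically zero, and vanishes exactly off $U$. Let $\mathcal T$ be the open set of points near which $g=u^me$, where $m\ge0$ and $u,e$ are analytic with $\nabla u\ne0$ and $e\ne0$.

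The zero set of $g$ is covered by the countably many connected components $H$ of the hypersurfaces $\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\ne0\}$. Let $m$ be the least order of vanishing of $g$ at points of $H$. The points of $H$ of order $m$ belong to $\mathcal T$. The others lie in the zero set of a non-zero analytic function on $H$, hence in countably many hypersurfaces of $H$. By Lemma \ref{le:polar}, $Z$ stays in $\mathcal T$ from time $s$ on.

At a point of $U$, take $G=G^+$ to be a small ball. Near a point of $\mathcal T\setminus U$, each $\Delta_i$ divides $g$, so it is a power of $u$ times a unit. The power is even because $\Delta_i\ge0$. By the Gram--Schmidt formula, the entries of the $i$-th row of $c^{-1}$ are polynomials in $a$ divided by $\sqrt{\Delta_{i-1}\Delta_i}$. So on either side $G^+=G\cap\{\pm u>0\}$ of a small ball $G$, the matrix $c^{-1}$ is a function analytic on $G$ divided by a power of $u$. The same holds for $O$ and for $c^{-1}(V_0f-h_1)=Oh_2$. These two are bounded, so the powers of $u$ cancel and they extend analytically to $G$. By \eqref{Oh}, so does $h$.
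\end{proof}

Let $p^\delta_z$ be the law of $Y_{[0,\delta]}$ when $Z_0=z$. Write $d_H(p,p')^2=\int(\sqrt{dp}-\sqrt{dp'})^2$ for the squared Hellinger distance.

\begin{lemma}\label{le:hell}
For each compact $K\subset\mathcal T$ there is $C$ such that $d_H(p_z^\delta,p_{z'}^\delta)^2\le C\delta$ for all $\delta\le1$ and all $z\sim z'$ in $K\cap U$.
\end{lemma}

\begin{proof}
By compactness there are $\varepsilon>0$ and $C$ such that each $z\in K\cap U$ lies in the set $G^+$ of a chart whose domain contains the closed ball $\bar B(z,\varepsilon)$, with $|\bar h|\le C$ on that ball. Solve \eqref{ref} from $z$, with coefficients $\bar O,\bar h$, until the exit time $\vartheta$ from the ball, and then continue according to \eqref{Z}. Do the same from $z'$, with its own chart and the same $w$. This defines $\bar Z$, $\bar Z'$ and $\vartheta'$.

Let $\bar L_\alpha$ and $\bar L'_\alpha$ be the operators built from the two charts. By Lemma \ref{le:closed}, $(\Id-\bar O^\top\bar O)V\bar L_\alpha\Phi_i$ vanishes on $G^+$. By analyticity it vanishes on all of $G$, and likewise in the second chart. So Lemma \ref{le:noether} applies to the functions $\bar L_\alpha\Phi_i(x)-\bar L'_\alpha\Phi_i(x')$ on $G\times G'$. They vanish at $(z,z')$ by Lemma \ref{le:closed}. Hence $\Phi(\bar Z)=\Phi(\bar Z')$ up to time $\vartheta\wedge\vartheta'$.

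This time is less than $\delta$ with probability at most $C\delta$. Therefore the laws of $\Phi(\bar Z)$ and $\Phi(\bar Z')$ on $[0,\delta]$ are at squared Hellinger distance at most $C\delta$. Moreover $\bar Z$ solves \eqref{Z} with the bounded drift $-\bar O^\top\bar h(\bar Z_t)\1_{\{t<\vartheta\}}$ added to the driving Brownian motion. So the law of $\Phi(\bar Z)$ on $[0,\delta]$ has relative entropy at most $C\delta$ with respect to $p^\delta_z$, and similarly for $z'$. Relative entropy dominates $d_H^2$, and the triangle inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
(a) By Theorem \ref{th:eq}(b) and density, it suffices to show that $\int_s^\cdot\1_\D\,dm=0$ when $m_t=\E[\xi\mid\Y_t]$ and $|\xi|\le1$. Fix $T>s$ and a compact $K\subset\mathcal T$. Let $E=\{Z_t\in K\text{ for all }t\in[s,T]\}$, and
\[
x_t=\E[\xi\1_E\mid\F_t],\quad e_t=\P(E\mid\F_t),\quad \hat x_t=\E[\xi\1_E\mid\Y_t],\quad \hat e_t=\P(E\mid\Y_t).
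\]
For $t\in[s,T]$, both $x_t$ and $e_t$ vanish unless $Z_t\in K$. By the representation theorem in $(\F_t)$, we have $d\langle x\rangle+d\langle e\rangle=\lambda_tdt$ with $\E\int_0^T\lambda\,dt<\infty$.

Call $t\in(s,T)$ good if $t\notin\mathcal E$ and $Z_t\in U$ a.s. Almost every $t$ is good. For good times $t<t+\delta$ with $\delta\le1$, write
\[
\hat e_t\hat x_{t+\delta}-\hat x_t\hat e_{t+\delta}=\psi+\psi',\qquad \psi=\E[\hat e_tx_t-\hat x_te_t\mid\Y_{t+\delta}].
\]
By Jensen's inequality, $\E[\psi'^2\mid\Y_t]\le2\,\E[\int_t^{t+\delta}\lambda\,du\mid\Y_t]$. Conditionally on $\Y_t$, the variable $\psi$ is a bounded function of $Y_{[t,t+\delta]}$. Let $\Pi$ be the conditional law of $(Z_t,x_t,e_t)$ given $\Y_t$. The Markov property gives
\[
\E[\psi^2\mid\Y_t]=\iint xe'\,\big(p^\delta_z(\psi)-p^\delta_{z'}(\psi)\big)\,\Pi(dz,dx,de)\,\Pi(dz',dx',de').
\]
Only pairs $z\sim z'$ in $K\cap U$ contribute. We have the elementary bound
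\[
|p(\psi)-p'(\psi)|\le d_H(p,p')\sqrt{2p(\psi^2)+2p'(\psi^2)}.
\]
So Lemma \ref{le:hell} yields $\E[\psi^2\mid\Y_t]\le2\sqrt{C\delta\,\E[\psi^2\mid\Y_t]}$. Altogether, with a new constant,
\[
\E\big[(\hat e_t\hat x_{t+\delta}-\hat x_t\hat e_{t+\delta})^2\mid\Y_t\big]\le C\,\E\Big[\int_t^{t+\delta}(1+\lambda_u)\,du\Bigm|\Y_t\Big].
\]

The variables on the left are the orthogonal terms of Riemann sums for the martingale $R=\int_s^\cdot(\hat e_-\,d\hat x-\hat x_-\,d\hat e)$, and these sums converge in $L^2$. Hence, for good $u<v$,
\[
\E\big[\langle R\rangle_v-\langle R\rangle_u\mid\Y_u\big]\le C\,\E\Big[\int_u^v(1+\lambda_t)\,dt\Bigm|\Y_u\Big].
\]
So $d\P\,d\langle R\rangle\le C(1+\lambda)\,d\P\,dt$ on the $(\Y_t)$-predictable subsets of $\Omega\times(s,T)$. As $\D$ is predictable and Lebesgue null, $\int\1_\D\,dR=0$ on $(s,T)$.

Now let $K$ exhaust $\mathcal T$. By Lemma \ref{le:charts}, $\P(E)\to1$. Then $\hat e\to1$, $\hat x\to m$ and $R\to m-m_s$ as square integrable martingales. Since $T$ is arbitrary, (a) follows.

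(b) By Lemma \ref{le:charts}, $h$ is bounded on compact subsets of $\mathcal T$, so $h(Z)$ is a.s.\ bounded on $[s,T]$. Thus $\tilde W$ is well defined. It is the limit, as $\varepsilon\to0$, of the adapted processes $\int_s^\cdot\1_{\{\Delta(Z)>\varepsilon\}}(c^{-1}(Z)dF+\eta(Z)dt)$, so it is adapted.

Let $\hat h^\varepsilon=\hat h\1_{\{\Delta(Z)>\varepsilon\}}$, which is square integrable on $[s,T]$ by Theorem \ref{th:eq}(a). Put $H^\varepsilon_t=\hat h^\varepsilon_t/(1+\int_s^t|\hat h^\varepsilon|^2du)$. Then $\int_s^T|H^\varepsilon|^2du\le1$, and
\[
\log\Big(1+\int_s^T|\hat h^\varepsilon|^2du\Big)=\int_s^TH^\varepsilon\cdot\big(h(Z)\,du+O(Z)\,dW-dI\big).
\]
The right hand side is bounded in probability, uniformly in $\varepsilon$. Hence $\int_s^T|\hat h|^2du<\infty$ a.s., and $d\tilde W=\hat h\,dt+dI$ on $[s,\infty)$. Equation \eqref{zakai} follows from (a), \eqref{KS} and the product rule.
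\end{proof}

\section{Uniqueness}

Let $\tau=\tau_s$, or $\tau=\infty$ in the situation of Theorem \ref{th:global}. Let $\mathcal U$ be the class of $(\Y_t)$-adapted, weakly continuous processes $(\mu_t)_{s\le t<\tau}$ of finite non-negative measures such that $\mu_t$ is carried by $\{z:\Phi(z)=Y_t\}$. For the system \eqref{sym}, the last condition says that the observed coordinate has its observed value. No moment condition is imposed.

\begin{theorem}\label{th:unique}
Under Assumptions \textbf{A} and \textbf{U}, the process $\rho=j\pi$ is the only solution of \eqref{zakai} in $\mathcal U$. Moreover, $\pi$ is the only probability measure valued $\mu\in\mathcal U$ with $\mu_s=\pi_s$ and
\[
d\mu_t(\varphi)=\mu_t(A\varphi)\,dt+\big[\mu_t(B\varphi)-\mu_t(\varphi)v_t\big]\cdot(d\tilde W_t-v_t\,dt),\qquad\varphi\in C_c^\infty(\R^d),
\]
for some locally square integrable predictable process $v$, for instance $v=\mu(h)$.
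\end{theorem}

\begin{proof}
The second assertion reduces to the first upon multiplying $\mu$ by the stochastic exponential of $\int v\cdot d\tilde W$. So let $\mu\in\mathcal U$ solve \eqref{zakai}. Put $\nu=\mu/j$ on $[s,\tau)$, and $\nu=0$ afterwards. Since $d(1/j)=-(1/j)\hat h\cdot dI$, the product rule shows that $\nu_t(\varphi)-\int_s^t\nu_u(A\varphi)du$ is a local martingale on $[s,\tau)$.

On $\{\tau>s\}$, choose bounded stopping times $T_k<\tau$ increasing to $\tau$, with $\nu(1)\le k$ on $[s,T_k]$. The stopped local martingales are martingales. Take $\varphi=\chi(\cdot/R)$, with $\chi=1$ near $0$, and let $R\to\infty$. By Assumption \textbf{U}, $A\varphi\to0$ boundedly. So $\nu_{t\wedge T_k}(1)$ is a martingale.

Let $(P_t)$ be the semigroup of $Z$. Fix $u\ge s$ and a bounded $\Y_u$-measurable $\xi\ge0$. The measures
\[
n_t=\E\big[\xi\1_{\{u<T_k\}}\,\nu_{t\wedge T_k}P_{t-t\wedge T_k}\big],\qquad t\ge u,
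\]
have constant mass and solve the forward equation $dn_t(\varphi)=n_t(A\varphi)dt$. When the martingale problem for $(A,C_c^\infty)$ is well posed, as it is here, probability solutions of the forward equation are unique \cite[Proposition 4.9.19]{ek}. Hence $n_t=n_uP_{t-u}$. Discarding the event $\{T_k\le t\}$ and letting $k\to\infty$, we get
\[
\E[\nu_t(\psi)\mid\Y_u]\le\nu_u(P_{t-u}\psi)\qquad\text{for all Borel }\psi\ge0 .
\]

By the support condition, $g(Y_t)\nu_t(\psi)=\nu_t(\psi\,g\circ\Phi)$. Also $\nu_s\le\pi_s$. Let $s<t_1<\dots<t_n=t$, let $g_i,\psi\ge0$ be bounded Borel functions, and let $\xi\ge0$ be bounded and $\Y_s$-measurable. Backward induction gives
\[
\E\Big[\xi\prod_ig_i(Y_{t_i})\,\nu_t(\psi)\Big]\le\E\Big[\xi\prod_ig_i(Y_{t_i})\,\psi(Z_t)\Big].
\]
By the monotone class theorem, $\nu_t\le\pi_t$ a.s.\ for $t\notin\mathcal E$, and then for all $t$ by right continuity. On $\{\tau>s\}$ the martingale $\nu_{t\wedge T_k}(1)$ starts from $1$ and is at most $1$, so it equals $1$. Therefore $\nu=\pi$ on $[s,\tau)$.
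\end{proof}

\section{Two counterexamples}

Our first example shows that $N^\varphi$ cannot be removed from \eqref{KS}. Consider
\begin{equation}\label{ex}
dX^1=dW^1,\quad dX^2=X^1dt,\qquad dY^1=dW^2,\quad dY^2=X^2dt+Y^1dW^3,
\end{equation}
with $Y^1_0=1$ and all other initial values zero. This system satisfies \textbf{A}, \textbf{U} and the parabolic H\"ormander condition. Its observation noise does not depend on the signal, but its drift is not of the form \eqref{cp}. A frame is $(y^1,y^2)$, and $\D$ is the zero set of $Y^1$.

\begin{theorem}\label{th:jump}
The filter of \eqref{ex} a.s.\ jumps at the first zero $\tau$ of $Y^1$. No finite family of martingales has the predictable representation property in $(\Y_t)$.
\end{theorem}

\begin{proof}
Let $S$ be a finite $(\Y_t)$-stopping time with $Y^1_S=0$. The variables $e^k\int_S^{S+e^{-k}}Y^1dW^3$ are centred, with covariances $\frac12e^{-|k-k'|}$. So the Ces\`aro means of $e^k(Y^2_{S+e^{-k}}-Y^2_S)$ converge in probability to $X^2_S$, which is therefore $\Y_S$-measurable. Apply this to $\tau$ and to $S_n=\inf\{t\ge\tau+1/n:Y^1_t=0\}$. Since $S_n\downarrow\tau$, the variable
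\[
X^1_\tau=\lim_n\frac{X^2_{S_n}-X^2_\tau}{S_n-\tau}
\]
is $\Y_\tau$-measurable.

Now condition on the whole path of $Y^1$, so that $(X,Y^2)$ is Gaussian. Let $\phi(t)=t^2(t-\tau)$. By Williams' time reversal \cite[Chapter VII, \S4]{ry}, $Y^1_{\tau-\cdot}$ is a three-dimensional Bessel process $R$ started at $0$, up to its last passage at $1$. Since $\E[R_t^{-2}]=1/t$, we have $\phi/Y^1\in L^2(0,\tau)$ a.s. The conditionally Gaussian variable
\[
\int_0^\tau\phi''\,dW^1-\int_0^\tau\frac{\phi}{Y^1}\,dW^3
\]
has covariance $\int_0^t\phi-\int_0^t\phi=0$ with $Y^2_t$ for $t\le\tau$. Its covariance with $X^1_\tau$ is $\phi'(\tau)=\tau^2$. So $X^1_\tau$ has a non-degenerate Gaussian law given $(Y^1,Y^2_{[0,\tau]})$. Its law given the smaller $\sigma$-field $\Y_{\tau-}$ is therefore atomless.

As $\tau$ is predictable, that law is the first marginal of $\pi_{\tau-}$, whereas the first marginal of $\pi_\tau$ is a Dirac mass. Finally, $\Y_\tau$ contains a uniform variable independent of $\Y_{\tau-}$. Each bounded centred function of it is the jump at $\tau$ of a martingale. These jumps cannot all be $\Y_{\tau-}$-linear combinations of finitely many variables.
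\end{proof}

Our second example shows that Theorem \ref{th:eq} has no analogue for smooth coefficients, even with uniformly non-degenerate observation noise.

\begin{theorem}\label{th:universal}
There is a smooth function $k:\R^2\to[1,2]$, with bounded derivatives of all orders, which has the following property. Let $G$ be any right continuous process with values in a Polish space, and $W$ an independent real Brownian motion. Then there is a random variable $X\in[0,1]$, a function of $G$, such that
\[
Y_t=\int_0^tk(u,X)\,dW_u
\]
has the same augmented filtration as $(G,W)$.
\end{theorem}

\begin{proof}
Let $(q_j)_{j\ge1}$ list each non-negative rational infinitely often. Let $\chi_j\in C_c^\infty(\R;[0,1])$ take the value $\xi_j$ at each point $\sum_i2\xi_i3^{-i}$, $\xi_i\in\{0,1\}$, of the Cantor set. Choose $\varepsilon_j>0$ with $\varepsilon_{j+1}\le\varepsilon_j/3$ and $\varepsilon_j\|\chi_j\|_{C^j}\le2^{-j}$. With $\psi(t)=e^{-1/t}\1_{\{t>0\}}$, put
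\[
k(t,x)=1+\sum_j\varepsilon_j\chi_j(x)\psi(t-q_j).
\]
Given $G$, choose $\{0,1\}$-valued variables $\xi_j$ such that $\{\xi_j:q_j=q\}$ generates $\sigma(G_q)$ for each $q$. Let $X=\sum_j2\xi_j3^{-j}$.

On $[0,t]$, the function $k(\cdot,X)$ depends continuously on $(\xi_j:q_j<t)$. This dependence is injective. Indeed, suppose two digit sequences with differences $d_j$ give the same function. The measure $\sum_{q_j<t}\varepsilon_jd_j\delta_{q_j}$, convolved with $\psi$, then vanishes on $(-\infty,t]$. By Titchmarsh's theorem, the infima of supports add under convolution, so this measure is zero. Since $\varepsilon_{j+1}\le\varepsilon_j/3$, all these $d_j$ vanish.

Thus $k(\cdot,X)$ on $[0,t]$ generates $\sigma(G_u,u<t)$. The quadratic variation of $Y$ determines $k(\cdot,X)$, and then $W=\int dY/k$. Conversely, $Y$ is adapted to $(G,W)$.
\end{proof}

Here $\sigma(X)=\sigma(G)$, so the martingales $\pi_t(\varphi)$ of the constant signal $X$ are dense among the square integrable martingales of $G$. If $G$ is a L\'evy process of infinite activity, the filter jumps in every interval. If $G$ is an infinite sequence of independent Brownian motions, no finite dimensional innovation drives the filter on any interval.

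\section{Appendix}

We use the following case of Frisch's theorem \cite{fr}: the ring of germs of real analytic functions along a closed cube is Noetherian.

\begin{lemma}\label{le:noether}
Let $\xi$ be a continuous adapted process on a stochastic interval $[s,\zeta)$, with values in an open set $G\subset\R^n$, and let $w$ be a finite dimensional Brownian motion. Let $\mathcal V$ be a countable family of analytic functions on $G$. Suppose that for each $v\in\mathcal V$,
\[
dv(\xi)=v_0(\xi)\,dt+\sum_jv_j(\xi)\,dw^j\qquad\text{for some }v_0,v_j\in\mathcal V.
\]
Then a.s.\ the set of times at which $v(\xi_t)=0$ for all $v\in\mathcal V$ is empty or equal to $[s,\zeta)$.
\end{lemma}

\begin{proof}
Let $K\subset G$ be a closed cube with rational vertices. By Frisch's theorem, finitely many $v^1,\dots,v^N\in\mathcal V$ generate the same ideal as $\mathcal V$ along $K$. Let $q=s$, or let $q>s$ be rational. From time $q$ until $\xi$ leaves $K$, the vector $\mathbf v_t=(v^i(\xi_t))_{i\le N}$ solves a linear equation with bounded adapted coefficients. So $\mathbf v_t=\Psi_t\mathbf v_q$, where the fundamental matrix $\Psi_t$ is invertible. There are countably many pairs $(K,q)$. Hence the indicator of the set in question is a.s.\ locally constant on $[s,\zeta)$.
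\end{proof}

\begin{lemma}\label{le:dichotomy}
Under Assumption \textbf{A}, let $g$ be analytic. Then a.s.\ the set $\{t:g(Z_t)=0\}$ is Lebesgue null or equal to $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ consist of $g$ and its images under all products of $A,V_1,\dots,V_\ell$. By Lemma \ref{le:noether}, it suffices to show that all of $\mathcal V$ vanishes at $Z_t$ for almost every zero $t$ of $g(Z)$. By induction, it is enough to show that $V_kv(Z_t)=Av(Z_t)=0$ for almost every zero $t$ of $v(Z)$, for each analytic $v$.

The occupation times formula gives $V_kv(Z_t)=0$ at almost every such zero. Applied again, it gives $V_jV_kv(Z_t)=0$. Fix such a time $t$. A continuous local martingale is a time changed Brownian motion, so its increments are locally bounded by a random constant times the increments of its bracket to the power $0.45$. We obtain in turn $V_jV_kv(Z_{t+\delta})=O(\delta^{0.45})$, then $V_kv(Z_{t+\delta})=O(\delta^{0.85})$, and finally
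\[
v(Z_{t+\delta})=\int_t^{t+\delta}Av(Z_u)\,du+O(\delta^{1.2}).
\]
So $Av(Z_t)=0$, unless $t$ is one of the countably many zeros which are isolated from the right.
\end{proof}

\begin{lemma}\label{le:polar}
Under Assumption \textbf{A}, suppose that $Z_s$ has a density. Then a.s.\ $(Z_t)_{t\ge s}$ does not meet a given smooth submanifold of codimension at least two.
\end{lemma}

\begin{proof}
We use the decomposition of Lyons and Zheng \cite{lz}. By localization and the Markov property, we may assume that $s=0$ and that $b,\sigma$ are smooth with compact support. Let $\mathbf P$ be the $\sigma$-finite law of $Z$ started from Lebesgue measure. The formal adjoint of $A$ is $\hat A+q$, where $q$ is bounded and $\hat A$ is a diffusion generator with the same second order part as $A$. By the Feynman--Kac formula, the law of $(Z_{T-t})_{t\le T}$ under $\mathbf P$ has a density bounded above and below with respect to the law of the $\hat A$-diffusion started from Lebesgue measure. Consequently the one-time marginals of both laws have bounded Lebesgue densities on $[0,T]$.

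For $\psi\in C_c^\infty$, let $M$ and $\hat M$ be the Dynkin martingales of $\psi$ for $A$ and $\hat A$, evaluated on the forward and the reversed path respectively. Then
\[
2\big(\psi(Z_t)-\psi(Z_0)\big)=M_t-(\hat M_T-\hat M_{T-t})+\int_0^t(A-\hat A)\psi(Z_u)\,du .
\]
The operator $A-\hat A$ has order one. So Doob's inequality gives
\[
\int\sup_{t\le T}\psi(Z_t)^2\,d\mathbf P\le C\|\psi\|_{H^1}^2.
\]
A compact piece of the submanifold has zero $H^1$ capacity: there are functions $\psi\ge1$ on it with arbitrarily small $H^1$ norm. Hence it is not met from almost any starting point.
\end{proof}

\end{document}
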